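\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand\defn[1]{{\bf #1}}
\renewcommand\AA{\mathbb A}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\newcommand\OO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cZ{\mathcal Z}
\newcommand\bq{\mathbf q}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fk{\mathfrak k}
\newcommand\sS{\mathsf S}
\newcommand\Hilb{\mathrm{Hilb}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\coker{\operatorname{coker}}

\begin{document}

\title[The Kumar--Thomsen stratification of the Hilbert scheme]
{The Kumar--Thomsen stratification of the\\ Hilbert scheme of points in the plane}
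\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Thomsen showed that the standard Frobenius splitting of the plane induces one on the Hilbert scheme of $n$ points, and Rajchgot found its compatibly split subvarieties for $n\le 4$. We determine them for every $n$ and in every characteristic $p>0$. Each is indexed by a partition and a multiset of necklaces whose rotation groups are $p$-groups. The compatibly split points are the integrally closed monomial ideals. Our method is to pull the stratification back, along a smooth map, from Lusztig's stable pieces in $GL_{2n+3}$. The classification extends to Hilbert schemes of all surfaces split by an anticanonical curve.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Statement of results}

Let $k$ be algebraically closed of characteristic $p>0$. Subvarieties are closed and irreducible unless we say otherwise. The \defn{standard splitting} of a polynomial ring sends a monomial to its $p$th root if there is one, and to $0$ otherwise. On $\AA^2$ it compatibly splits four subvarieties: the plane, the two axes, and the origin. Which of them contain a given point can be read from its ideal $I$ through the statistic
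$$I\ \longmapsto\ I/xyI,$$
a module over the coordinate ring $R=k[x,y]/(xy)$ of the union $C$ of the axes.

The standard splitting of $(\AA^2)^n$ induces the \defn{Kumar--Thomsen splitting} \cite{KT} of the Hilbert scheme $\Hilb^n$ of ideals $I\subset k[x,y]$ of colength $n$. We show that the same statistic determines all of its compatibly split subvarieties.

A \defn{necklace} is a nonempty word up to rotation. Each is uniquely a power $\nu^q$ of a \defn{primitive} one. Given a necklace $\gamma=\gamma_1\cdots\gamma_s$ in the letters $x,y$ and a matrix $h\in GL_m$, the \defn{band module} $M(\gamma,h)$ is the $R$-module generated by $m$-tuples $e_0,\dots,e_s$ subject to
$$e_i=xe_{i-1}\ \text{ if }\gamma_i=x,\qquad e_{i-1}=ye_i\ \text{ if }\gamma_i=y,\qquad e_s=he_0 .$$
For a partition $\lambda$, let $J_\lambda$ be its monomial ideal. Let $\partial\lambda$ be the staircase path from the generator $y^b$ of $J_\lambda$ to the generator $x^a$, written with $x$ for a step right and $y$ for a step down. For $m=1$ and any word $y^i\,\partial\lambda\,x^j$, the first two kinds of relations present the \defn{string module} $J_\lambda/xyJ_\lambda$.

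\begin{Proposition}\label{prop:module}
For each $I\in\Hilb^n$ there is an isomorphism
$$I/xyI\ \cong\ J_\lambda/xyJ_\lambda\ \oplus\ \bigoplus_\nu M(\nu,h_\nu),$$
with $\nu$ running over finitely many distinct primitive necklaces. The partition $\lambda$, the necklaces, and the conjugacy classes of the $h_\nu$ are determined by $I$.
\end{Proposition}

Suppose that each $h_\nu$ has only one Jordan block for each of its eigenvalues. We then say that $I$ has \defn{type} $(\lambda,\beta)$, where the multiset $\beta$ contains one copy of $\nu^q$ for each Jordan block of $h_\nu$ of size $q$. Let $Y^\circ_{\lambda,\beta}\subseteq\Hilb^n$ be the set of ideals of this type, and $Y_{\lambda,\beta}$ its closure. The type is \defn{primitive} if every $q$ is $1$, and \defn{admissible} if every $q$ lies in $\{1,p,p^2,\dots\}$.

To compare types we encode them as words. Put $N=n+1$. Replace each $\nu^q\in\beta$ by $q$ copies of $\nu$, and add the necklace $y^i\,\partial\lambda\,x^j{*}$. Here $*$ is a third letter, and $i,j\ge0$ are chosen so that $x$ and $y$ each occur $N$ times in total. Sort all rotations of all these necklaces by the lexicographic order on their infinite repetitions, with $y<x<*$, and record the last letter of each. The result is the \defn{Burrows--Wheeler word} $w(\lambda,\beta)$ \cite{GR,MRRS}. It is undefined if no such $i,j$ exist.

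For a rearrangement $w$ of $y^Nx^N{*}$, let $\tau_w\in S_{2N+1}$ list the positions of the $y$s in increasing order, then those of the $x$s, then that of $*$. Let $z$ exchange $i$ with $N+i$ for all $i\le N$. Write
$$v\preceq w\quad\text{if}\quad \sigma\tau_v\sigma^{-1}z\le\tau_wz\ \text{ in Bruhat order for some }\sigma\in S_N\times S_N .$$

\subsection*{Example: $n=2$}
For odd $p$ there are twelve compatibly split subvarieties.

\begin{center}\small
\begin{tabular}{ccccl}
$\dim$&$J_\lambda$&$\beta$&$w(\lambda,\beta)$&general member\\ \hline
4&$(1)$&$\emptyset$&${*}yyyxxx$&two free points\\ \hline
3&$(1)$&$x$&${*}yyxyxx$&one point on the $x$-axis\\
3&$(1)$&$y$&$y{*}yyxxx$&one point on the $y$-axis\\ \hline
2&$(1)$&$x,x$&${*}yyxxyx$&both on the $x$-axis\\
2&$(1)$&$x,y$&$y{*}yxyxx$&one on each axis\\
2&$(1)$&$y,y$&$yy{*}yxxx$&both on the $y$-axis\\
2&$(x,y)$&$\emptyset$&${*}yxyyxx$&one point at the origin\\ \hline
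1&$(x,y)$&$x$&${*}yxyxyx$&the origin and a point on the $x$-axis\\
1&$(x,y)$&$y$&$y{*}xyyxx$&the origin and a point on the $y$-axis\\
1&$(1)$&$xy$&${*}xyyyxx$&both at the origin\\ \hline
0&$(x^2,y)$&$\emptyset$&${*}yxxyyx$&$(x^2,y)$\\
0&$(x,y^2)$&$\emptyset$&$x{*}yyyxx$&$(x,y^2)$
\end{tabular}
\end{center}

For $p=2$ there are two more, from the necklaces $xx$ and $yy$. They are the curves of double points contained in an axis.

\begin{Theorem}\label{thm:main}
The following hold for every $n\ge1$ and every $p$.
\begin{enumerate}
\item The compatibly split subvarieties of $\Hilb^n$ are exactly the nonempty $Y_{\lambda,\beta}$ of admissible type. These are irreducible and pairwise distinct. If $p>n$, they all have primitive type.
\item For an admissible type with word $w$, a nonempty $Y^\circ_{\lambda,\beta}$ is locally closed and smooth, of codimension
$$\#\{i<j\ :\ w_iw_j\in\{xy,\ x{*},\ y{*}\}\}\ +\sum_{\nu^q\in\beta}(q-1).$$
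\item The compatibly split points are the integrally closed monomial ideals $J_\kappa$ of colength $n$. An admissible type occurs in $\Hilb^n$ if and only if its word is defined and $w(\kappa,\emptyset)\preceq w(\lambda,\beta)$ for one of these $\kappa$. Each admissible type occurs precisely for $n\ge n_0$, for some finite $n_0=n_0(\lambda,\beta)$.
\item For primitive types that occur, $Y_{\lambda,\beta}\subseteq Y_{\lambda',\beta'}$ if and only if $w(\lambda,\beta)\preceq w(\lambda',\beta')$.
\item There are a principal bundle $\mathcal F\to\Hilb^n$ with connected group and a smooth map
$$\zeta\colon\mathcal F\to GL_{2n+3}$$
under which each admissible $Y^\circ_{\lambda,\beta}$ corresponds to one of the loci $G^{w,\bq}$ of \S\ref{sec:pieces}, and the divisor of the Kumar--Thomsen splitting corresponds to the divisor $\Delta$ of Theorem~\ref{thm:pieces}.
\end{enumerate}
\end{Theorem}

Part (5) carries most of the weight. Together with Theorem~\ref{thm:pieces} it gives (2), (4), and the classification in (1) up to irreducibility.

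The problem of finding these subvarieties was posed by Knutson and is the subject of Rajchgot's thesis \cite{Raj}. She solved it for $n\le4$, gave a conjectural list for $n=5$, and described the strata in the chart around $(x,y^n)$. For large $p$ she also reduced the problem to strata supported at the origin. Over $\mathbb C$, the module $I/xyI$ is known to govern the symplectic leaves of a Poisson structure on $\Hilb^n$. See Rains \cite{Rai} and Matviichuk--Pym--Schedler \cite{MPS}; the latter classify the leaves using normal forms of sheaves on a nodal curve, and Proposition~\ref{prop:module} is a normal form of that kind. The new content here is Theorem~\ref{thm:main}.

If a smooth surface $X$ is split by the $(p-1)$st power of an anticanonical section, then the zero divisor $D$ of that section has at worst nodes. The Kumar--Thomsen splitting of $\Hilb^n(X)$ has divisor $(p-1)\partial$, where $\partial$ is the hypersurface of subschemes meeting $D$. The theorem settles this case too. Call $Y_{\lambda,\beta}\subseteq\Hilb^{n_0(\lambda,\beta)}$ a \defn{punctual stratum} if the type is admissible and every necklace in $\beta$ uses both letters. These are the compatibly split subvarieties supported at the origin.

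\begin{Corollary}\label{cor:surface}
Let $D$ be a curve with at worst nodes on a smooth connected quasiprojective surface $X$. Fix \'etale coordinates at each node in which $D=\{xy=0\}$. The subvarieties of $\Hilb^n(X)$ compatible with $(p-1)\partial$ are the closures of the families of disjoint unions of
\begin{enumerate}
\item at each node, a member of a fixed punctual stratum (possibly of length $0$),
\item on each component of $D$, a divisor $\sum q_iz_i$, with the $q_i\in\{1,p,p^2,\dots\}$ fixed and the $z_i$ distinct variable smooth points of $D$,
\item a fixed number of distinct variable points of $X\setminus D$.
\end{enumerate}
\end{Corollary}

Our starting point was the solution by Knutson and Sam \cite{KS} of the same problem for $T^*GL_n/B$. They give $Fl(n)\times Mat_n$ a Bruhat atlas, which makes its strata locally Schubert varieties. The Hilbert scheme has no such atlas for $n\ge2$, since the divisor of subschemes meeting one axis is not normal. However, $Fl(n)\times Mat_n\to Mat_n$ is an instance of a more general construction: a flag bundle whose strata have Schubert singularities, over a base stratified by Lusztig's stable pieces. The Hilbert scheme turns out to be another such base. The general theorem also settles the relation between the two stratifications in the original example.

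\begin{Proposition}\label{prop:mat}
Give $Mat_n$ the splitting pushed forward from the Knutson--Sam splitting of $Fl(n)\times Mat_n$. If $p>n$, every compatibly split subvariety of $Mat_n$ is the image of a Knutson--Sam stratum.
\end{Proposition}

Thus the failure of this property noted in \cite[\S1]{KS} is confined to small characteristic. For $n=p=2$, their example $\{\operatorname{tr}X=0\}$ is the subvariety $\overline{\cJ_{(2)}}$ of Proposition~\ref{prop:disc}.

\section{Divisors and Frobenius splittings}

Let $X$ be a smooth variety. Additive maps $\phi\colon\OO_X\to\OO_X$ with $\phi(a^pb)=a\phi(b)$ correspond to sections of $\omega_X^{1-p}$ \cite[\S1.3]{BK}, and a splitting is such a map with $\phi(1)=1$. In local coordinates, $f\,(dz_1\cdots dz_s)^{1-p}$ acts by $a\mapsto\Tr(fa)$. Here $\Tr(z^\alpha)=z^{(\alpha+1)/p-1}$ when this exponent is integral, and $\Tr(z^\alpha)=0$ otherwise.

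Multiplying $f$ by a unit changes neither the ideals that this map preserves nor its surjectivity. So for \emph{any} effective divisor $\Delta$, with local equations $f$, we may call a subvariety $Y$ \defn{compatible} with $\Delta$ if these maps preserve $I_Y$, and call $\Delta$ \defn{$F$-pure} if they are surjective. We use four standard facts.

\begin{enumerate}
\item[(S1)] $Y$ is compatible if and only if $fI_Y\subseteq I_Y^{[p]}$, and this can be tested at its generic point. $\Delta$ is $F$-pure if and only if $f\notin\mathfrak m^{[p]}$ at every closed point \cite{Fe}.
\item[(S2)] An $F$-pure divisor has finitely many compatible subvarieties \cite{KM,Sc}. Each is therefore stable under any connected group preserving $\Delta$.
\item[(S3)] Let $Y=\{z_1=\dots=z_c=0\}$ be smooth and compatible. Then $f\equiv(z_1\cdots z_c)^{p-1}f_Y$ modulo $I_Y^{[p]}$, and the induced map on $Y$ is given by $f_Y|_Y$. If this is nonzero, it defines an \defn{induced divisor} $\Delta_Y$, whose formation commutes with smooth pullback. Inside $Y$, compatibility and $F$-purity for $\Delta$ and for $\Delta_Y$ agree.
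\item[(S4)] Let $\pi\colon X'\to X$ be a generically \'etale map of smooth varieties. Suppose that a nonzero $\phi'$ on $X'$ restricts to $\phi$ on $X$. Since $k(X')=k(X)\,k(X')^p$, the map $\phi$ is nonzero and $\phi'$ is its pullback as a rational section of $\omega^{1-p}$. Their divisors satisfy $\pi^*\Delta=\Delta'+(p-1)\mathrm{Ram}(\pi)$, where $\mathrm{Ram}(\pi)$ is the divisor of the Jacobian.
\end{enumerate}

\begin{Lemma}\label{lem:smooth}
Let $\pi\colon X'\to X$ be smooth. Then $\pi^*\Delta$ is $F$-pure if and only if $\Delta$ is $F$-pure on $\pi(X')$. In that case the subvarieties compatible with $\pi^*\Delta$ are the components of the preimages of those compatible with $\Delta$.
\end{Lemma}

\begin{proof}
Locally $\pi$ is an \'etale map followed by a projection $X\times\AA^s\to X$, so we may treat these cases separately. By (S1) and flatness, we need only show that a compatible $Y'\subseteq X'$ is a component of the preimage of $\overline{\pi(Y')}$. For an \'etale map this follows from dimensions. For a projection, $Y'$ is stable under translations by (S2).
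\end{proof}

The dependence of our results on $p$ comes from one computation. Let $K=\prod_\nu GL_{m_\nu}$, with Lie algebra $\fk$. Let $\delta$ be the product, over all factors, of the Vandermonde determinant of the eigenvalues. Then $\delta^{p-1}$ is symmetric in the eigenvalues, also for $p=2$, so it is a polynomial on $\fk$.

For a tuple $\bq=(\bq_\nu)$ of partitions of the $m_\nu$, let $\cJ_\bq\subseteq\fk$ be the set of tuples whose $\nu$th entry has one Jordan block for each eigenvalue, the block sizes being $\bq_\nu$. Call $\bq$ \defn{admissible} if all parts $q$ lie in $\{1,p,p^2,\dots\}$. In that case $\cJ_\bq$ is locally closed, irreducible and smooth, of codimension $\sum(q-1)$. Indeed, the characteristic polynomial map is smooth on regular matrices, and the polynomials $(z-t)^q=z^q-t^q$ form a line.

\begin{Proposition}\label{prop:disc}
The divisor of $\delta^{p-1}$ on $\fk$ is $F$-pure. Its compatible subvarieties are the closures $\overline{\cJ_\bq}$ with $\bq$ admissible.
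\end{Proposition}

That small primes behave differently for the square root of the discriminant goes back to Singh's work on invariants of the alternating group \cite{Si}.

\begin{proof}
\emph{$F$-purity.} It suffices to treat $\gl_m$. The Grothendieck--Springer map $GL_m\times^B\mathfrak b\to\gl_m$ has Jacobian $\delta$ with respect to a volume form $\Omega$ on its source. So $\Tr(\delta^{p-1}\,\cdot)$ is the restriction to $k[\gl_m]$ of the map given by $\Omega^{1-p}$. Let $f$ be the product of the $m$ Northwest principal minors. By \cite{MvdK} (see also \cite{KS}), a scalar multiple of $f^{p-1}\Omega^{1-p}$ is a splitting. Since $f\in k[\gl_m]$, we conclude that $\Tr(\delta^{p-1}f^{p-1})$ is a nonzero constant.

\emph{Reduction to one eigenvalue.} Let $\fk'\subseteq\fk$ be a block diagonal Levi subalgebra. Let $\fk'_\circ$ be the open set on which distinct blocks in the same factor have disjoint spectra. The conjugation map $K\times\fk'_\circ\to\fk$ is smooth, and it pulls $\delta^{p-1}$ back to a unit times the corresponding function for $\fk'$.

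Let $Y$ be compatible, hence $K$-stable. Choose a point of $Y$ with the largest total number of distinct eigenvalues, and take $\fk'$ from its generalized eigenspaces. The closure $Y'$ of a component of $Y\cap\fk'_\circ$ is compatible in $\fk'$ by Lemma~\ref{lem:smooth}, and its conjugates are dense in $Y$. On $Y'$ each block has a single eigenvalue. By (S2), $Y'$ is stable under conjugation and under adding a scalar to any block. So $Y'$ is a product of varieties $\overline{\mathbb O}_\lambda+k\cdot1$, where $\mathbb O_\lambda$ is a nilpotent orbit.

A product is compatible exactly when its factors are, since the map on the product is a tensor product of surjective maps. Conversely, by Lemma~\ref{lem:smooth}, a compatible product of this form sweeps out a compatible subvariety of $\fk$. It remains to prove:
\begin{quote}
$\overline{\mathbb O}_\lambda+k\cdot1\subseteq\gl_m$ is compatible if and only if $\lambda=(m)$ and $m$ is a power of $p$.
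\end{quote}

\emph{Sufficiency.} Using the characteristic polynomial map, we may work with symmetric polynomials in $t_1,\dots,t_m$. There $\delta^{p-1}$ gives the restriction of $\Tr$ from $k[t_1,\dots,t_m]$. On the small diagonal, the monomial symmetric function $m_\alpha$ equals a multinomial coefficient times $t^{|\alpha|}$. If $m$ is a power of $p$, that coefficient vanishes unless all $m$ entries of $\alpha$ are equal. So the ideal of the small diagonal is spanned by the $m_\alpha$ with $\alpha$ nonconstant, and $\Tr$ preserves this span.

\emph{Necessity.} Grade $k^m=\bigoplus_i k[z]/(z^{\lambda_i})$ by degree in $z$, and let $e$ be multiplication by $z$. Let $\mathbb G_m$ act on the degree $j$ part of $\gl_m$ with weight $1-j$. This action combines scaling with conjugation, and it fixes $e$. Choose a graded complement $\mathfrak s$ to $[\gl_m,e]$, and put $S=e+\mathfrak s$.

The trace form makes $\mathfrak s$ dual to the centralizer of $e$. So each ordered pair $(a,b)$ of parts of $\lambda$ contributes the weights $b,b-1,\dots,b-\min(a,b)+1$. These are positive, and their total is
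$$\sum_i\binom{\lambda_i+1}2+\sum_{i<j}(\lambda_i\lambda_j+\lambda_j)=\binom m2+r,\qquad r:=m+\sum_i(i-1)\lambda_i .$$
The conjugation map $GL_m\times S\to\gl_m$ is smooth at $(1,e)$, hence everywhere by contraction. Therefore $\psi=\Tr(\delta^{p-1}\,\cdot)$ on $k[S]$ is surjective. As $\delta^{p-1}$ has degree $(p-1)\binom m2$, the map $\psi$ takes degree $a$ to degree $(a-(p-1)r)/p$.

Suppose that $Y=\overline{\mathbb O}_\lambda+k\cdot1$ is compatible. A component $\Gamma$ of $Y\cap S$ is then a compatible $\mathbb G_m$-stable curve. Its normalization is $\operatorname{Spec}k[u]$, with $u$ of some degree $c>0$. The nonzero map induced by $\psi$ extends to $k[u]$ \cite[Exercise 1.2.E(4)]{BK}. There it has the form $\Tr(f_0\,\cdot)$ with $f_0\in k[u]$ of degree $(p-1)(c-r)$. Hence $r\le c$.

The eigenvalue $t$ is not identically zero on $\Gamma$, since $\overline{\mathbb O}_\lambda\cap S$ is finite. Let $q$ be the largest power of $p$ dividing $m$. The $q$th coefficient of the characteristic polynomial is $\pm\binom mqt^q$, which is a nonzero function on $\Gamma$ of degree $q$. Thus
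$$m+\sum_i(i-1)\lambda_i=r\le c\le q\le m .$$
This forces $\lambda=(m)$ and $m=q$.
\end{proof}

\section{The stable pieces}\label{sec:pieces}

Fix a finite alphabet with two total orders $<$ and $<'$, and a sorted word $a(1)\le\dots\le a(d)$. Let $U_a\subseteq k^d$ be spanned by the $e_i$ with $a(i)=a$. Put $G=GL_d$ and $L=\prod_aGL(U_a)$. Let $P$ and $P'$ stabilize the flags obtained by summing the $U_a$ in the orders $<$ and $<'$. A superscript $u$ denotes a unipotent radical. Let $B$ be the upper triangular matrices, $B_L=B\cap L$, and $B'=B_LP'^u$. The group
$$E=\{(b,b')\in P\times P'\ :\ b,b'\text{ have the same image in }L\}$$
acts on $G$ by $g\mapsto bgb'^{-1}$. Let $E^+\supseteq E$ be defined in the same way, but with no condition imposed on the factors $GL(U_a)$ with $\dim U_a=1$.

For a rearrangement $w$ of the sorted word, let $\tau_w\in S_d$ send the $j$th index with letter $a$ to the position of the $j$th $a$ in $w$. Reading the letters $a(i),a(\tau_wi),\dots$ around each cycle gives a multiset of necklaces. This is the Gessel--Reutenauer bijection \cite{GR} from words to multisets of primitive necklaces with the same letters. Its inverse is the Burrows--Wheeler construction \cite{MRRS}. Define the \defn{stable piece}
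$$G^w=E\cdot B\tau_wB'=\{lgl^{-1}\ :\ l\in L,\ g\in B\tau_wB'\}.$$
These pieces originate with Lusztig \cite{Lu}, and were studied in this generality in \cite{LY,He}. We quote the following from \cite[\S1.2]{PWZ}, with left and right exchanged.

\begin{Theorem}[\cite{PWZ}]\label{thm:PWZ}
The $G^w$ are smooth, locally closed, and partition $G$. The codimension of $G^w$ is $\#\{i<j: w_i<'w_j\}$. Its closure is the union of those $G^v$ such that $\sigma\tau_v\sigma^{-1}\in\overline{B\tau_wB'}$ for some permutation matrix $\sigma\in L$.
\end{Theorem}

We study the pieces through the \defn{flag space} and its Bruhat strata
$$\widetilde G=G\times L/B_L,\qquad\widetilde G_\sigma=\{(g,lB_L): l^{-1}gl\in B\sigma B'\}\quad(\sigma\in S_d).$$
The projection $\pi\colon\widetilde G\to G$ takes $\widetilde G_{\tau_w}$ onto $G^w$. Flag spaces and the canonical flags used below are familiar from Ekedahl--Oort strata \cite{EvdG,Ko}. There the analogue of $\widetilde G_{\tau_w}\to G^w$ is finite \'etale. Here it is a Grothendieck--Springer map, as we now check.

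Fix $w$ and put $\tau=\tau_w$. Let $m_\nu$ be the multiplicity of the necklace $\nu$, and $K=\prod_\nu GL_{m_\nu}$. The \defn{future} of $i$ is the infinite word $a(i)\,a(\tau i)\,a(\tau^2i)\cdots$. Since $\tau$ is increasing on the indices with a given letter, futures weakly increase with $i$ in lexicographic order. So the indices whose futures share their first $j$ letters form intervals. Let $P_j\supseteq B$ be the corresponding parabolic subgroup.

The chain $P=P_1\supseteq P_2\supseteq\cdots$ stabilizes at some $Q$, with block diagonal Levi subgroup $H$. There is one block of size $m_\nu$ for each rotation of $\nu$. The permutation $\tau$ permutes these blocks cyclically and preserves the order inside them. Thus $\tau$ normalizes $H$ and $B\cap H$. Put $Q'=HB'$ and
$$O=Q\tau Q'=Q^u\cdot H\tau\cdot Q'^u .$$
Project $O$ to its middle factor, and then restrict $(h\tau)^{|\nu|}$ to one chosen block for each $\nu$. This defines the \defn{monodromy}
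$$\mu\colon O\to H\tau\to K .$$
Both maps are projections from products, with smooth irreducible fibers.

\begin{Lemma}\label{lem:canonical}
\begin{enumerate}
\item Conjugation gives an isomorphism $L\times^{L\cap Q}O\to G^w$.
\item Over $O$, the map $\widetilde G_\tau\to G^w$ is the base change along $\mu$ of the Grothendieck--Springer map of $K$.
\item Each $g\in O$ lies in the $E$-orbit of its projection to $H\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $g\in G$ define flags $F_j(g)$ recursively. Let $F_1$ be the flag of $P$. The flag $g^{-1}F_j$ induces a flag on each graded piece $U_a$ of the flag of $P'$. Let $F_{j+1}$ be the refinement of $F_1$ that induces these same flags on its own graded pieces $U_a$. This construction is equivariant for conjugation by $L$.

If $g=b\tau b'\in B\tau B'$, then $F_j(g)$ is the standard flag of $P_j$. Indeed, by induction $g^{-1}F_j=b'^{-1}\tau^{-1}F_j$. The subspaces that $\tau^{-1}F_j$ induces in $U_a$ are spanned by initial segments of its basis, so $b'$ fixes them, and they cut out the intervals for $P_{j+1}$. In particular, all dimensions in the construction are constant on the reduced variety $G^w$. For large $j$ we obtain an $L$-equivariant morphism $G^w\to L/(L\cap Q)$. Its fiber over the base point is smooth, and consists of the $(L\cap Q)$-conjugates of $B\tau B'$.

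Now $B\tau B'$ is the preimage in $O$ of $(B\cap H)\tau$. Let $g\in O$ project to $h\tau$, and let $l\in L\cap Q$. Then $lB_L$ amounts to a complete flag in each block of $H$, and $l^{-1}gl\in B\tau B'$ says that $h\tau$ carries each of these flags to the next. Such a system of flags is the same as a $\mu(g)$-stable complete flag in each chosen block, and the same holds in families. These flags always exist, so the fiber is all of $O$. This proves (1). Since $\widetilde G_\tau=L\times^{B_L}B\tau B'$, it also proves (2).

For (3), note that $Q'^u=(Q^u\cap L)P'^u$. So we can move $g$ within its $E$-orbit to $u\,h\tau$ with $u\in Q^u$. Suppose that $u\in P_{j+1}^u$. After multiplying on the left by $P^u$, we may assume $u\in L$. Conjugating by $u^{-1}$ gives $h\tau u=u'h\tau$, where $u'\in P_j^u$ because $\tau$ deletes the first letter of a future. By descending induction we reach $u\in P^u$, which can be removed.
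\end{proof}

Let $G^{w,\bq}\subseteq G^w$ consist of the $L$-conjugates of $\mu^{-1}(\cJ_\bq)$. It is $E^+$-stable. For admissible $\bq$ it is smooth and irreducible, of codimension $\sum(q-1)$ in $G^w$.

Let $\widetilde\partial$ be the complement of the open Bruhat stratum of $\widetilde G$. It is the pullback of the divisor of nontransverse pairs of flags under $(g,lB_L)\mapsto(lB,glB')$. That divisor has class $(\rho,\rho)$, and each $\rho$ restricts to half the anticanonical class of $L/B_L$. Since $\operatorname{Pic}G=0$, the divisor $\widetilde\partial$ is anticanonical. Let $\widetilde\phi$ be a section of $\omega_{\widetilde G}^{1-p}$ with divisor $(p-1)\widetilde\partial$. As $\pi_*\OO_{\widetilde G}=\OO_G$, it induces a map $\phi$ on $G$.

\begin{Theorem}\label{thm:pieces}
The map $\phi$ is nonzero, and its divisor $\Delta$ is $F$-pure and $E^+$-stable. The subvarieties compatible with $\Delta$ are exactly the closures of the $G^{w,\bq}$ with $\bq$ admissible. If the word of the open piece has no repeated necklace, then $\Delta$ is $p-1$ times the sum of the closures of the pieces of codimension $1$.
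\end{Theorem}

He and Thomsen \cite{HT} constructed splittings compatible with closures of stable pieces in group compactifications. What we need in addition is the exact list of compatible subvarieties for this invariant divisor.

\begin{proof}
The standard splitting of $G/B$ is compatible with all Schubert varieties. Its divisor is $p-1$ times the sum of the Schubert divisors and the opposite Schubert divisors \cite[\S2.3]{BK}. The opposite divisors miss the opposite big cell, which meets every Schubert variety. So Schubert varieties are already compatible with $p-1$ times the Schubert divisors, with nonzero induced maps. The divisor induced on a Bruhat cell is $B$-stable, hence zero.

The map $(l,g)\mapsto l^{-1}gl$ is smooth. It follows that the closure of each $\widetilde G_\sigma$ is compatible with $\widetilde\phi$, and that the induced divisor on $\widetilde G_\sigma$ is zero.

Images of compatible subvarieties under $\pi$ are preserved by $\phi$. In particular $\overline{G^w}$ is, and the induced map on $G^w$ is the restriction of the one on $\widetilde G_{\tau_w}$. By Lemma~\ref{lem:canonical}, $\widetilde G_{\tau_w}\to G^w$ is surjective and generically \'etale. By (S4), the induced map on $G^w$ is nonzero, and its divisor $\Delta_w$ pulls back to $p-1$ times the ramification divisor. Taking the open piece shows $\phi\ne0$. The divisor $\Delta$ is $E^+$-stable because $\widetilde\partial$ is.

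The Grothendieck--Springer map has Jacobian $\delta$. So along the two smooth surjections
$$G^w\ \longleftarrow\ L\times O\ \stackrel{\mu}{\longrightarrow}\ K,$$
the divisors $\Delta_w$ and $\operatorname{div}(\delta^{p-1})$ have the same pullback. By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:disc}, $\Delta_w$ is $F$-pure, and its compatible subvarieties are the closures in $G^w$ of the admissible $G^{w,\bq}$. The generic point of any subvariety of $G$ lies in one piece, so (S3) gives the first two assertions.

If the open piece has no repeated necklace, then $\delta=1$ there, and $\Delta$ is supported on its complement. Each piece of codimension $1$ is compatible with nonzero induced map, so it has multiplicity exactly $p-1$ in $\Delta$.
\end{proof}

The same argument applies to products of pieces in a product of several such groups $G$. It shows that the compatible subvarieties of the product are the products of compatible subvarieties.

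\section{The smooth map}

We first recall the splitting, in a way that includes $p=2$. The form $\prod_i dx_i\wedge dy_i$ on the locus of distinct points extends to a volume form $\Omega$ on $\Hilb^n$ (see also \cite{AGKS}). Indeed, on the chart of ideals $(f(x),y-g(x))$ it is, up to sign, the product of the differentials of the coefficients of $f$ and $g$, because two Vandermonde Jacobians cancel. The $SL_2$-translates of this chart cover all but a subset of codimension at least $2$.

Let $\det(xy)$ be the determinant of multiplication by $xy$ on $k[x,y]/I$. The section $\det(xy)^{p-1}\Omega^{1-p}$ acts on rational functions as the standard splitting of $(\AA^2)^n$ does, and this is the Kumar--Thomsen splitting. A splitting vanishes to order at most $p-1$ along any prime divisor. So its divisor is $(p-1)\partial$, with $\partial$ the reduced hypersurface of subschemes meeting $C$.

We now use \S\ref{sec:pieces} with $N=n+1$, $d=2N+1$, the sorted word $y^Nx^N{*}$, and the orders
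$$y<x<*,\qquad x<'y<'* .$$
Here $B'=zBz^{-1}$, so the closure order in Theorem~\ref{thm:PWZ} is $\preceq$. The open piece has word ${*}y^Nx^N$, whose only necklace is $y^Nx^N{*}$.

Let $\cI$ be the ideal sheaf on $\PP^2$ of $I\in\Hilb^n$, and let $I_{\le j}=H^0(\cI(j))$ be the polynomials in $I$ of degree at most $j$. The sheaf $\cI$ is $n$-regular. So for $j\ge N-2$ the spaces $I_{\le j}$ form vector bundles on $\Hilb^n$, compatibly with base change. Let $\overline C=C\cup\{\infty_x,\infty_y\}$ be the closure of $C$, and put $\cE=\cI(N)|_{\overline C}$. Then $\cE$ is globally generated, $H^1(\cE)=0$, and
$$U(I):=H^0(\cE)=I_{\le N}/xyI_{\le N-2}\ \subseteq\ I/xyI$$
has dimension $d$. A \defn{frame} of $I$ is a pair of isomorphisms $\iota,\iota'\colon k^d\to U(I)$ such that, in $I/xyI$,
\begin{equation}\tag{$\dagger$}\label{eq:frame}
\iota'u=x\,\iota u\quad(u\in U_x),\qquad\iota u=y\,\iota'u\quad(u\in U_y).
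\end{equation}

To understand this condition, consider the two flags in $U(I)$ given by
$$yI_{\le N-1}\subset I_{\le N-1}+yI_{\le N-1}\subset I_{\le N},\qquad xI_{\le N-1}\subset I_{\le N-1}+xI_{\le N-1}\subset I_{\le N}.$$
Each has graded pieces of dimensions $N,N,1$. Multiplication by $x$ identifies the second piece of the first flag with the first piece of the second flag. Multiplication by $y$ does the same with the flags exchanged.

For $f,f'\in I_{\le N}$, the congruence $f'\equiv xf$ modulo $xyI$ holds exactly when $f'=xf''$ for some $f''\in I_{\le N-1}$ with $f\equiv f''$ modulo $yI_{\le N-1}$. This remains true in families. So \eqref{eq:frame} says that $\iota$ and $\iota'$ carry the flags of $P$ and $P'$ to these two flags, and respect the two identifications. Hence frames form a principal $E^+$-bundle $\mathcal F\to\Hilb^n$, with an equivariant map
$$\zeta\colon\mathcal F\to G,\qquad(I,\iota,\iota')\mapsto\iota^{-1}\iota'.$$

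For $g\in G$, let $\sS(g)$ be the $d\times(d-1)$ matrix over $k[x,y]$ given by
$$u\mapsto gu-xu\quad(u\in U_x),\qquad u\mapsto u-y\,gu\quad(u\in U_y).$$

\begin{Lemma}\label{lem:resolution}
For every $g\in G$, the map
$$\sS(g)\colon\ U_x\otimes\OO_{\overline C}(-\infty_x)\ \oplus\ U_y\otimes\OO_{\overline C}(-\infty_y)\ \longrightarrow\ k^d\otimes\OO_{\overline C}$$
is injective and has full rank at $\infty_x$ and $\infty_y$. If $g=\zeta(I,\iota,\iota')$, then $\iota$ identifies its cokernel with $\cE$.
\end{Lemma}

\begin{proof}
The image of $\sS(g)$ in the fiber is $U_x\oplus U_y$ at $\infty_x$, and $g(U_x\oplus U_y)$ at $\infty_y$. This proves the first assertion. The source has no cohomology, so the cokernel has Euler characteristic $d$, and it has rank $1$ on each line.

By \eqref{eq:frame}, the surjection $\iota\colon k^d\otimes\OO_{\overline C}\to\cE$ kills the image of $\sS(g)$ over $C$. It does so everywhere, since $\cE$ is locally free at infinity. The resulting surjection $\coker\sS(g)\to\cE$ is between sheaves with the same Hilbert polynomial, so it is an isomorphism.
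\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:module}]
By Lemma~\ref{lem:canonical}, $I$ has a frame with $\zeta=h\tau_w$ for some word $w$ and some $h\in H$. Then $I/xyI=\coker\sS(h\tau_w)|_C$ splits as a direct sum over the distinct necklaces of $w$. The necklace containing $*$ is uniquely of the form $y^i\,\partial\lambda\,x^j{*}$. It contributes $J_\lambda/xyJ_\lambda$, because the letter $*$ imposes no relation. Each other necklace $\nu$ contributes $M(\nu,h_\nu)$, with $h_\nu$ conjugate to the $\nu$th component of $\mu(h\tau_w)$.

For uniqueness we use \cite[Theorems 1.1 and 1.4]{CB}. String modules, and band modules of a primitive necklace with a single Jordan block, are indecomposable and pairwise nonisomorphic. Finitely generated $R$-modules have the Krull--Remak--Schmidt property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
Both $\mathcal F$ and $G$ are smooth, so we must lift tangent vectors. Let $g=\zeta(I,\iota,\iota')$, and let $g_\epsilon$ be a deformation of $g$ over the dual numbers. Since $\sS(g)$ is injective, $\cE_\epsilon=\coker\sS(g_\epsilon)$ is a flat deformation of $\cE$. As $\cI$ is torsion free, there is an exact sequence
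$$\Ext^1_{\PP^2}(\cI,\cI)\longrightarrow\Ext^1_{\overline C}(\cE,\cE)\longrightarrow\Ext^2_{\PP^2}(\cI,\cI(-2)).$$
The last group is dual to $\Hom(\cI,\cI(-1))=0$, and the first is the tangent space to $\Hilb^n$. So there is a deformation $I_\epsilon$ of $I$ with $\cI_\epsilon(N)|_{\overline C}\cong\cE_\epsilon$ as deformations of $\cE$. Taking global sections gives an isomorphism $\iota_\epsilon\colon k[\epsilon]^d\to U(I_\epsilon)$ extending $\iota$. By the definition of $\sS$, the pair $(\iota_\epsilon,\iota_\epsilon g_\epsilon)$ satisfies \eqref{eq:frame}. This is the required lift, so $\zeta$ is smooth.

The preceding proof shows that the preimage of $Y^\circ_{\lambda,\beta}$ in $\mathcal F$ is $\zeta^{-1}(G^{w,\bq})$, where $w=w(\lambda,\beta)$ and $\bq$ records the exponents in $\beta$. If the word is undefined, the locus is empty.

In particular, $I$ corresponds to the open piece exactly when $I/xyI\cong R$. This says that $I$ is locally principal along $C$, that is, $I\notin\partial$. Smooth maps preserve codimension and reducedness under pullback. So the last assertion of Theorem~\ref{thm:pieces} shows that $\zeta^*\Delta$ is the pullback of $(p-1)\partial$.
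\end{proof}

\section{The remaining proofs}

We use the Hilbert--Burch theorem in the following form. If the maximal minors of an $(s+1)\times s$ matrix on a smooth surface vanish on a finite set, then their ideal is isomorphic to the cokernel. Conversely, an ideal of finite colength presented by such a matrix is generated by its maximal minors.

\begin{Lemma}\label{lem:deform}
Let $\sS_b$, for $b$ in a smooth variety $\cB$, be a family of $(s+1)\times s$ matrices of functions on a neighborhood of $C$ in $\AA^2$. Let $\cZ$ be the zero scheme of the maximal minors, and assume that $\cZ\cap(\cB\times C)$ is finite over $\cB$. Suppose that the maximal minors of $\sS_{b_0}$ generate $I\in\Hilb^n$ near $C$.

Then on a connected \'etale neighborhood of $b_0$ there is a morphism $b\mapsto I_b\in\Hilb^n$, with $I_{b_0}=I$, such that $I_b$ is generated near $C$ by the maximal minors of $\sS_b$. In particular $I_b/xyI_b\cong\coker\sS_b|_C$.
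\end{Lemma}

\begin{proof}
The map $\cZ\to\cB$ is quasi-finite at the points of $\cZ_{b_0}\cap C$. After an \'etale base change, $\cZ$ has an open and closed part $\cZ'$ that is finite over the base and whose special fiber consists of exactly these points. By the finiteness hypothesis, we can shrink the base so that the rest of $\cZ$ misses $C$. The scheme $\cZ'$ is determinantal of codimension $2$, hence Cohen--Macaulay, hence flat over the base. Add to it the fixed part of the subscheme of $I$ lying off $C$, and shrink again to keep the two disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), (2) and (4)]
Part (2) follows from (5) and Theorem~\ref{thm:PWZ}. Preimages under smooth maps commute with closure, and $G^{w,\bq}$ is dense in $G^w$ when all parts of $\bq$ are $1$. This gives (4). By (5), Theorem~\ref{thm:pieces} and Lemma~\ref{lem:smooth}, the compatibly split subvarieties are the components of the admissible $Y_{\lambda,\beta}$. Distinct types give distinct closures, since the $Y^\circ_{\lambda,\beta}$ are disjoint and locally closed.

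The torsion of the $k[x]$-module $I/yI$ is isomorphic to the kernel of $y$ on $k[x,y]/I$, so it has length at most $n$. The same holds for $I/xI$. A necklace $\nu^q\in\beta$ contributes at least $q$ to one of these lengths. Hence $q\le n$, and if $p>n$ then every admissible type that occurs is primitive.

It remains to prove that the smooth locus $Y^\circ_{\lambda,\beta}$ is connected. Let $I^0,I^1$ be two of its points. They have frames whose images $g_0,g_1$ lie in the smooth irreducible variety $\mathcal G=H\tau\cap\mu^{-1}(\cJ_\bq)$.

For each $i$, lift the frame's $\iota$ to a map $k^d\to I^i$. By Nakayama's lemma its image generates $I^i$ on an affine neighborhood of $C$. The columns of $\sS(g_i)$ map into $xyI^i$, so there is a matrix $\sS'_i$ on this neighborhood such that the columns of $\sS(g_i)+xy\sS'_i$ are relations. The cokernel of this matrix surjects onto $I^i$, and does so isomorphically modulo $xy$. Since $xy$ is a nonzerodivisor on $I^i$, the kernel vanishes near $C$. Thus the maximal minors of $\sS(g_i)+xy\sS'_i$ generate $I^i$ near $C$.

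Consider the family
$$\sS(g)+xy\bigl((1-t)\sS'_0+t\,\sS'_1\bigr),\qquad(g,t)\in\cB=\mathcal G\times\AA^1 .$$
Its degeneracy locus on $C$ is finite over $\cB$, because $\sS(g)$ has full rank at infinity. Lemma~\ref{lem:deform}, applied at $(g_0,0)$ and at $(g_1,1)$, gives connected families in $Y^\circ_{\lambda,\beta}$ through $I^0$ and through $I^1$.

Over a dense open set $\cB^\circ\subseteq\cB$, the parts $Z_b$ of the fibers $\cZ_b$ supported on $C$ form a flat family, of some length $n'\le n$. The subschemes
$$Z_b\sqcup Z',\qquad b\in\cB^\circ,\quad Z'\in\Hilb^{n-n'}(\AA^2\setminus C),$$
form a connected subset of $Y^\circ_{\lambda,\beta}$. Both families meet this subset, since $\cB$ is irreducible. So $I^0$ and $I^1$ lie in the same connected component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We identify monomials with their exponent vectors. A monomial ideal is integrally closed exactly when it contains every lattice point of its Newton polygon.

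\emph{Integrally closed monomial ideals are compatibly split.} Let $J_\kappa$ be integrally closed, and let $\theta$ be the distance to its Newton polygon. This is a convex function. On $\mathbb N^2$ it is positive exactly at the $n$ boxes $s\in\kappa$. Index the factors of $(\AA^2)^n$ by these boxes, and let $v$ be the monomial valuation that gives $(x_s,y_s)$ the weights $v_s=-\nabla\theta(s)$. Convexity gives
$$\langle v_s,m\rangle\ge\langle v_s,s\rangle+\theta(s)-\theta(m)\qquad(m\in\mathbb N^2).$$
For a set $D$ of $n$ monomials, let $A_D$ be the determinant of their values at the $n$ points. Summing the inequality over $s$ shows that
$$v(A_\kappa)=\sum_s\langle v_s,s\rangle<v(A_D)\qquad\text{for all }D\neq\kappa.$$
The ratios $A_D/A_\kappa$ with $D\ne\kappa$ generate the coordinate ring of the standard affine chart around $J_\kappa$, and they vanish at $J_\kappa$ \cite{Ha}. So the maximal ideal of $J_\kappa$ in this ring is $\{v>0\}$. The standard splitting $\phi$ satisfies $v(\phi f)\ge v(f)/p$, so it preserves this ideal.

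\emph{There are no other compatibly split points.} By (S2), such a point is fixed by the torus, so it is a monomial ideal $J=J_\kappa$. By (1), $Y^\circ_{\kappa,\emptyset}=\{J\}$. Let $m_0,\dots,m_s$ be the minimal generators of $J$, in order of increasing $x$-degree. Let $c_l=\operatorname{lcm}(m_l,m_{l+1})/xy$; these are the maximal monomials outside $J$.

Take $i\le l<j$, and add $t\,xy$ to the entry of the bidiagonal syzygy matrix in the row of $m_j$ and the column relating $m_l$ to $m_{l+1}$. The maximal minor $m_i$ becomes $m_i\pm t\,m_im_j/c_l$. Lemma~\ref{lem:deform} gives a family in $Y^\circ_{\kappa,\emptyset}$, which must be constant. Therefore
$$m_im_j/c_l\in J\qquad\text{whenever }i\le l<j .$$

Suppose that $J$ is not integrally closed. Then some $c_l$ lies in the Newton polygon, hence on or above a segment $[m_i,m_j]$ with $i\le l<j$. Choose such a segment with $j-i$ minimal. The point $c'=m_im_j/c_l$ is the reflection of $c_l$ in its midpoint. So $c'$ lies on or below the segment, and inside the rectangle that the segment spans. Since $c'\in J$, it is divisible by some $m_r$ with $i\le r\le j$, and $m_r$ also lies on or below the segment. If $r\in\{i,j\}$ then $c'=m_r$, which gives the contradiction $c_l\in J$. Otherwise $c_l$ lies on or above $[m_i,m_r]$ or $[m_r,m_j]$, contrary to minimality.

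\emph{Occurrence of primitive types.} Every compatibly split $Y$ contains a compatibly split point. To see this, take a generic one-parameter subgroup contracting $\AA^2$ to the origin. One of the Bia\l ynicki-Birula cells of $\Hilb^n$ meets $Y$ in a dense locally closed subset, hence in an open subset. This subset is affine, and its coordinate ring is nonnegatively graded with degree zero part $k$. The splitting divides degrees by $p$, so it preserves the ideal of the fixed point.

If a primitive type occurs, this and (4) give $w(\kappa,\emptyset)\preceq w(\lambda,\beta)$ for some integrally closed $J_\kappa$. Conversely, that inequality says that the open image of $\zeta$ meets $\overline{G^w}$. The image then meets the dense subset $G^{w,\bq}$.

\emph{Existence of $n_0$.} Given an admissible type, choose $N$ large enough that its word is defined, and take $g\in H\tau\cap\mu^{-1}(\cJ_\bq)$. Let $\sS'$ be a general constant matrix. At a point off $C$, the matrix $\sS(g)+xy\sS'$ drops rank only for $\sS'$ in a set of codimension $2$. On $C$ it drops rank at finitely many points. So its maximal minors define an ideal of finite colength, which has the given type. Adding or deleting points off $C$ does not change $I/xyI$. Hence the type occurs precisely for $n\ge n_0$, for some $n_0$.

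\emph{Occurrence of admissible types.} Let $\beta'$ be obtained from $\beta$ by replacing each $\nu^q$ with $q$ copies of $\nu$. The two types have the same word, so it suffices to show $n_0(\lambda,\beta)=n_0(\lambda,\beta')$. Openness of the image of $\zeta$ gives the inequality $\ge$.

The summands of $I/xyI$ belonging to the necklaces $x^q$ and $y^q$ form its torsion away from the origin. Deleting the parts of the subscheme on $C\setminus\{0\}$ removes this torsion and leaves the other summands unchanged, since line bundles on $C$ are trivial. A necklace $x^q$ needs length at least $q$ at its point, and $(y,(x-c)^q)$ achieves this. The same holds for $y^q$. These necklaces thus add the same amount to both sides. We may assume that $\beta$ is nonempty and that every necklace in it uses both letters.

Take $n=n_0(\lambda,\beta')$. Members of $Y^\circ_{\lambda,\beta'}$ have no points on $C\setminus\{0\}$, and by minimality none off $C$. Thus $Y_{\lambda,\beta'}$ is projective. Let $\TT$ be the torus with one coordinate for each cycle of $\tau=\tau_w$ not containing $*$. Define
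$$\varepsilon\colon B\tau B'\to\TT$$
by sending $ut\tau u'$, with $t$ diagonal and $u,u'$ unipotent, to the products of the entries of $t$ along these cycles. The coordinates of $\varepsilon$ are the eigenvalues of the monodromies of the bands.

The fibers of $\varepsilon$ are stable under conjugation by $B_L$. They are also permuted simply transitively by left multiplication by a subtorus isomorphic to $\TT$. Since $L/B_L$ is complete, it follows that
$$\Gamma=\{(lgl^{-1},c)\ :\ l\in L,\ c\in\TT,\ g\in\overline{\varepsilon^{-1}(c)}\}$$
is closed in $G\times\TT$. It is $E^+$-stable and lies in $\overline{G^w}\times\TT$. Its preimage in $\mathcal F\times\TT$ therefore descends to a closed subset of $Y_{\lambda,\beta'}\times\TT$, whose image in $\TT$ is closed. This image contains the nonempty open set $\varepsilon(B\tau B'\cap\operatorname{im}\zeta)$, so it is all of $\TT$.

Thus the open $L$-stable set $\operatorname{im}\zeta$ meets every $\overline{\varepsilon^{-1}(c)}$, and hence every $\varepsilon^{-1}(c)$. So the band monodromies that occur form an open, conjugation-stable set in which all characteristic polynomials appear. Among matrices with a given characteristic polynomial, the regular ones form a dense conjugacy class. Hence every regular monodromy occurs, and $Y^\circ_{\lambda,\beta}\ne\emptyset$.
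\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Near a subscheme $Z$, the pair $(\Hilb^n(X),\partial)$ is \'etale locally a product of pairs $(\Hilb^m,\partial)$, one for each support point of $Z$. By Theorem~\ref{thm:main} and the observation after Theorem~\ref{thm:pieces}, the compatible subvarieties of such a product are the products of admissible $Y_{\lambda,\beta}$.

Suppose that the general member of $Y_{\lambda,\beta}\subseteq\Hilb^m$ has one support point. The number of support points can only drop under specialization, so the same holds for all members. If the point is off $C$, the stratum is all of $\Hilb^m$, and $m=1$. Otherwise $m=n_0(\lambda,\beta)$, since for larger $m$ some members have points off $C$. The stratum is then either punctual, or consists of the divisors $qz$ on an axis with $q$ a power of $p$.

Given a compatible subvariety of $\Hilb^n(X)$, apply this and Lemma~\ref{lem:smooth} at a general point $Z$ of it. We obtain one of the listed families. Conversely, each listed family is irreducible and is generically \'etale locally such a product. Its closure is therefore compatible.
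\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mat}]
Apply \S\ref{sec:pieces} with $n$ letters of multiplicity $1$ and one letter of multiplicity $n$, ordered oppositely by $<$ and $<'$. After reordering the basis, $E^+$ consists of the pairs
$$\left(\begin{bmatrix}b_-&0\\u&l\end{bmatrix},\begin{bmatrix}b_+&u'\\0&l\end{bmatrix}\right)$$
with $b_-$ lower and $b_+$ upper triangular. Put $g(X)=\left[\begin{smallmatrix}X&1\\1&0\end{smallmatrix}\right]$. The map $E^+\times Mat_n\to GL_{2n}$, $(e,X)\mapsto e\cdot g(X)$, is smooth. Indeed, using the same letters for Lie algebra elements, its differential at $(1,X)$ is
$$\begin{bmatrix}\dot X+b_-X-Xb_+&b_--Xu'-l\\uX+l-b_+&u-u'\end{bmatrix},$$
and this is surjective because every matrix has the form $b_--b_+$.

The restriction of $\widetilde G$ to $g(Mat_n)$ is $Fl(n)\times Mat_n$. Conjugating $g(X)$ by $\operatorname{diag}(1,l)$ and reversing the last $n$ rows gives $\left[\begin{smallmatrix}X&l\\w_0l^{-1}&0\end{smallmatrix}\right]$. This is the matrix whose Northwest ranks define the strata of \cite{KS}. So those strata are the restrictions of the $\widetilde G_\sigma$, and the divisor of their splitting is the restriction of $(p-1)\widetilde\partial$.

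Pushforward along the flag factor is computed fiber by fiber, so the splitting of $Mat_n$ has divisor $g^*\Delta$. Every necklace has multiplicity at most $n<p$. By Theorem~\ref{thm:pieces} and Lemma~\ref{lem:smooth}, every compatibly split subvariety of $Mat_n$ is therefore a component of some $g^{-1}(\overline{G^w})$. That set is the image of the closed Knutson--Sam stratum corresponding to $\tau_w$, which is irreducible by \cite[Theorem 1.2]{KS}.
\end{proof}

\end{document}
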